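\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{probl}[thm]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{\Large Undecidability of the feasibility of joint posterior beliefs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents who share a prior about an unknown state and receive private signals end up with random posterior beliefs. A basic question in probability and information economics is which joint distributions of beliefs can arise in this way. In 1995, Dawid, DeGroot and Mortera answered it for two agents and two states. The general characterization, due to Arieli, Babichenko, Sandomirskiy and Tamuz and to Morris, is a no-trade condition that quantifies over arbitrary measurable functions. We ask whether there is a characterization that can be checked on an explicitly given distribution, and prove that there is none. Feasibility is undecidable for three agents and two states, for two agents and three states, and for all larger numbers of agents and states.
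\end{abstract}

\section{Introduction}

Let $n,k\geq 2$, and let $\Delta\subset\R^k$ be the simplex of probability vectors on $[k]=\{1,\dots,k\}$. An {\it information structure} consists of a random state $\omega\in[k]$ and random signals $S_1,\dots,S_n$ on a common probability space. Agent $i$ observes $S_i$ and forms the {\it posterior belief}
\[
x_i:=\big(\Pr[\omega=1\mid S_i],\dots,\Pr[\omega=k\mid S_i]\big)\in\Delta .
\]
A probability distribution $P$ on $\Delta^n$ is {\it feasible}, or {\it coherent}, if it is the law of $(x_1,\dots,x_n)$ for some information structure.

For a single agent, every distribution of beliefs arises from the prior equal to its mean. This fact underlies Bayesian persuasion~\cite{KG}. With several agents there are further restrictions, of which Aumann's agreement theorem~\cite{Au} is the best known. Quantitative restrictions have been studied in probability, for instance by Dubins and Pitman~\cite{DP} and by Burdzy and Pitman~\cite{BP}. The general question goes back to Dawid, DeGroot and Mortera.

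\begin{probl}[\cite{DDM}; see also \cite{ABST}]\label{prob:char}
Which distributions on $\Delta^n$ are feasible?
\end{probl}

They solved the case $n=k=2$, which is a two-marginal problem of the kind treated by Kellerer~\cite{Ke}. Identify a belief with the probability of the first state. In the form given in~\cite{ABST}, the criterion says that $P$ is feasible if and only if, for all measurable $A,B\subseteq[0,1]$,
\[
-P(A^c\times B)\ \leq\ \E_P\big[x_1\mathbf 1_A(x_1)-x_2\mathbf 1_B(x_2)\big]\ \leq\ P(A\times B^c).
\]

Arieli, Babichenko, Sandomirskiy and Tamuz~\cite{ABST} gave a criterion for two states and any number of agents, and Morris~\cite{Mo} related it to the no-trade theorems for general state spaces. A {\it trade} is a tuple $a=(a_1,\dots,a_n)$ of bounded measurable maps $a_i:\Delta\to\R^k$. Its {\it gain} is
\[
\Gamma_P(a):=\E_P\Big[\sum_{i=1}^n\langle a_i(x_i),x_i\rangle-\max_{\omega\in[k]}\sum_{i=1}^n a_i(x_i)_\omega\Big].
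\]
Then $P$ is feasible if and only if no trade has positive gain.

When $P$ has finite support, this is linear programming duality, and feasibility can be decided in polynomial time. Gopalan, Nisan and Roughgarden~\cite{GNR} proved $\#$P-hardness for a closely related marginal problem on the Boolean cube, in which the number of agents grows. For continuous distributions the criterion ranges over an infinite-dimensional space, and it does not tell us how to test a given $P$.

We study Problem~\ref{prob:char} for a simple class of continuous distributions. Call $P$ {\it piecewise linear} if it is a finite mixture, with rational weights, of uniform distributions on line segments with rational endpoints. Equivalently, the beliefs are piecewise affine functions, with rational data, of one uniform random variable.

\begin{probl}\label{prob:alg}
Is there an algorithm that decides whether a piecewise linear distribution is feasible?
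\end{probl}

We answer this negatively for every number of agents and states beyond the case treated by Dawid, DeGroot and Mortera.

\begin{thm}\label{main}
Fix $n,k\geq2$ with $(n,k)\neq(2,2)$. The following problem is undecidable, and in fact $\Pi^0_1$-complete.
\begin{itemize}
\item[-] {\rm Instance}: A piecewise linear distribution $P$ on $\Delta^n$.
\item[-] {\rm Output}: ``Yes'' if $P$ is feasible, and ``No'' otherwise.
\end{itemize}
For any fixed nonempty open set $U\subseteq\Delta$, the hard instances can be taken to be exchangeable, to have atomless marginals, and to be concentrated on $U^n$.
\end{thm}

Thus the problem is undecidable even for symmetric agents whose beliefs never differ by more than a prescribed amount. It also follows that the no-trade criterion cannot be restricted to trades of computably bounded complexity. Say that a trade has {\it size at most $m$} if there are $m$ affine functions on $\Delta$ whose signs at $x$ determine all of $a_1(x),\dots,a_n(x)$.

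\begin{cor}\label{cor}
Fix $n,k$ as in Theorem~\ref{main}, and let $F:\N\to\N$ be computable. There is an infeasible piecewise linear distribution, described by $\ell$ bits, for which no trade of size at most $F(\ell)$ has positive gain.
\end{cor}

Our methods leave two cases open: Problem~\ref{prob:alg} for $n=k=2$, and its analogue for distributions with a piecewise constant joint density.

\section{Preliminaries, Proof Ideas, and Organization}

\subsection{Notation}

We let $\N=\{0,1,2,\dots\}$ and write $e_1,e_2,\dots$ for the standard basis vectors. The pushforward of a measure $\nu$ by a map $\pi$ is $\pi_*\nu$, and $dt$ is Lebesgue measure. Equalities between measurable functions hold almost everywhere. Intervals have the form $[u,v)$ with rational endpoints.

A {\it step function} has finitely many pieces, and its breakpoints and values are rational. A map from an interval to $\R$ is {\it piecewise affine} if its domain splits into finitely many intervals, on each of which it is affine with rational coefficients and {\it nonzero} slope. A finite measure is {\it piecewise linear} if it is a positive rational multiple of a piecewise linear distribution.

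A measurable map $c:\Delta^n\to\Delta$ {\it fits} a finite measure $P$ on $\Delta^n$ if
\begin{equation}\label{fit}
\int \alpha(x_i)\,\big(c(x)-x_i\big)\,dP(x)=0
\end{equation}
for all $i\in[n]$ and all bounded measurable $\alpha:\Delta\to\R$. The following reformulation is standard~\cite{DDM,ABST}.

\begin{lem}\label{lem:fit}
A distribution $P$ is feasible if and only if some map fits it.
\end{lem}

\begin{proof}
Given an information structure, let $c(x)$ be the conditional law of $\omega$ given $x=(x_1,\dots,x_n)$. The tower property gives $\E[c(x)\mid x_i]=x_i$, which is \eqref{fit}. Conversely, suppose that $c$ fits $P$. Draw $x$ from $P$, draw $\omega$ from $c(x)$, and let $S_i=x_i$. By \eqref{fit}, the posterior of agent $i$ is $x_i$.
\end{proof}

\subsection{Challenges and proof ideas}

The reduction starts from the negative solution of Hilbert's tenth problem.

\begin{thm}[Davis, Putnam, Robinson and Matiyasevich; see \cite{Da,Ma}]\label{H10}
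The set of polynomials $Q\in\Z[z_1,\dots,z_s]$, $s\geq1$, that have a zero in $\N^s$ is $\Sigma^0_1$-complete under many-one reductions. In particular, it is undecidable.
\end{thm}

The first difficulty is that the conditions on $c$ are convex and involve no integers. We read the integers from the digits of a real parameter: $z_d$ is the number of digits equal to $d$ before the first zero. Adding one to $z_d$ acts linearly on the vector of monomials of $z$. Hence finitely many linear functional equations force an unknown function to list all values of a given polynomial, up to positive factors. The requirement that probabilities be nonnegative then tests all these values at once. This way of generating polynomials by matrix products comes from the theory of rational series~\cite{SS}.

The second difficulty is that a point of the support is seen by only $n$ agents, so the value of $c$ there enters only $n$ equations. Our unknown functions occur in many more. We replace each unknown by a cycle of copies and complements, following the construction by which De Loera and Onn~\cite{DO} embed finite linear programs in three-way transportation problems. Two agents keep the copies equal, and a third checks the equations. With three states, one agent can keep the copies equal alone.

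The third difficulty is that a belief has two roles. It is all that the agent is known to have observed, and it is also the conditional law that $c$ must reproduce. In our equations, a whole interval of different observations has the same prescribed conditional law. We separate the two roles by adding mass on which another agent's belief determines $c$.

\subsection{Organization}

Section~\ref{sec:3} states the Main Lemma~\ref{mainlem}, which concerns a function with three prescribed marginals, and deduces the hardness part of Theorem~\ref{main} from it. Section~\ref{sec:4} proves that lemma: Subsection~\ref{sub:system} constructs the functional equations, and Subsection~\ref{sub:three} rewrites them as marginal conditions. Appendix~\ref{app} proves membership in $\Pi^0_1$ and Corollary~\ref{cor}.

\section{Proof of Main Theorem, assuming Main Lemma~\ref{mainlem}}\label{sec:3}

\begin{lem}[Main Lemma]\label{mainlem}
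Given a nonzero polynomial $p\in\Z[z_1,\dots,z_s]$, one can compute an interval $V$, piecewise affine maps $\pi_1,\pi_2,\pi_3:V\to\R$ with pairwise disjoint images, and step functions $\gamma_1,\gamma_2,\gamma_3:\R\to[0,1]$, for which the following are equivalent:
\begin{itemize}
\item[I.] $p(z)\geq0$ for all $z\in\N^s$;
\item[II.] some measurable $X:V\to[0,1]$ satisfies
\begin{equation}\label{marg}
(\pi_i)_*(X\,dt)=\gamma_i\cdot(\pi_i)_*(dt)\qquad\text{for }i=1,2,3.
\end{equation}
\end{itemize}
\end{lem}

We pass from \eqref{marg} to beliefs through an intermediate problem, in which signals and posteriors are specified separately.

\begin{dfn}
A {\it scheme} for $n$ agents and $k$ states consists of step functions $g_1,\dots,g_n:\R\to\Delta$ and a piecewise linear measure $\nu$ on $\R^n$, no segment of which has a constant coordinate. The scheme is {\it solvable} if some measurable $c:\R^n\to\Delta$ satisfies
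\[
\E_\nu[c\mid t_i]=g_i(t_i)\qquad\text{for all }i\in[n].
\]
\end{dfn}

Here conditional expectations refer to the normalization of $\nu$. Note that each marginal $\nu_i$ has a step function as its density.

\subsection{From marginals to schemes}

\begin{lem}\label{lem:scheme}
Fix $n,k\geq2$ with $(n,k)\neq(2,2)$. From the data of Lemma~\ref{mainlem} one can compute a scheme for $n$ agents and $k$ states that is solvable if and only if statement II holds.
\end{lem}

\begin{proof}
{\it Three agents and two states.} Let $\pi=(\pi_1,\pi_2,\pi_3)$, $\nu=\pi_*(dt)$ and $g_i=(\gamma_i,1-\gamma_i)$. If $c$ solves this scheme, then the first coordinate of $c\circ\pi$ satisfies \eqref{marg}. Conversely, let $X$ satisfy \eqref{marg}, and let $Y$ be the density of $\pi_*(X\,dt)$ with respect to $\nu$. Then $0\leq Y\leq1$, and $c=(Y,1-Y)$ is a solution.

{\it Two agents and three states.} Read indices modulo $3$. Let $\nu$ be the sum, over $i=1,2,3$, of the pushforwards of $dt$ by $t\mapsto(t,\pi_i(t))$. Put
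\[
g_1=(\tfrac13,\tfrac13,\tfrac13),\qquad
g_2=\gamma_i\,e_{i+1}+(1-\gamma_i)\,e_{i+2}\quad\text{on }\pi_i(V),
\]
and $g_2=e_1$ elsewhere. This is well defined because the images $\pi_i(V)$ are disjoint.

Suppose that $c$ is a solution. The $i$-th coordinate of $g_2$ vanishes on $\pi_i(V)$, and $c$ is nonnegative. Therefore
\begin{equation}\label{edge}
c(t,\pi_i(t))=X_i(t)\,e_{i+1}+(1-X_i(t))\,e_{i+2}
\end{equation}
for some measurable $X_1,X_2,X_3:V\to[0,1]$. For a map $c$ of the form \eqref{edge}, the condition for agent 1 says that $\sum_i c(t,\pi_i(t))=(1,1,1)$. The $j$-th coordinate of this sum is $X_{j-1}+1-X_{j+1}$, so the condition is equivalent to $X_1=X_2=X_3$. The condition for agent 2 says that $(\pi_i)_*(X_i\,dt)=\gamma_i\cdot(\pi_i)_*(dt)$ for each $i$. Hence the common function $X_1=X_2=X_3$ satisfies \eqref{marg}. Conversely, if $X$ satisfies \eqref{marg}, then \eqref{edge} with $X_i=X$ defines a solution.

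{\it Larger $n$ and $k$.} To add an agent, repeat the last coordinate of $\nu$ and the last function $g_i$. This only repeats a condition. To add a state, append a zero coordinate to every $g_i$. The new coordinate of any solution then vanishes almost everywhere. Neither operation changes solvability, and every admissible pair $(n,k)$ is reached from $(3,2)$ or $(2,3)$.
\end{proof}

\subsection{From schemes to distributions of beliefs}

\begin{lem}\label{lem:cal}
Fix $n,k\geq2$ and a nonempty open set $U\subseteq\Delta$. Given a scheme, one can compute an exchangeable piecewise linear distribution on $U^n$, with atomless marginals, that is feasible if and only if the scheme is solvable.
\end{lem}

\begin{proof}
We may assume that $U$ is a ball in the relative interior of $\Delta$, with rational centre and radius. For each $i$, cover the support of $\nu_i$, up to finitely many points, by finitely many disjoint intervals on which $g_i$ is constant. Call these intervals the {\it cells of agent $i$}. Cells of different agents are regarded as distinct. For a cell $J$ of agent $i$, let $g_J$ be the value of $g_i$ on $J$.

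Choose pairwise distinct rational points $q_J\in U$, one for each cell, with $q_J\neq g_J$. For a small rational $\eta>0$, the points $q_J$ and $q_J+\eta(q_J-g_J)$ are all distinct and lie in $U$. Fix such an $\eta$. For a rational $\delta>0$ and $t\in J$, define
\begin{equation}\label{xy}
x_J(t):=q_J+\delta t\,(e_1-e_2),\qquad y_J(t):=x_J(t)+\eta\,\big(x_J(t)-g_J\big).
\end{equation}
Both maps are affine and injective. Fix $\delta$ so small that the segments $x_J(J)$ and $y_J(J)$, taken over all cells of all agents, lie in $U$ and have pairwise disjoint closures. Suitable $\eta$ and $\delta$ can be found by repeated halving.

Let $\phi_i$ be the injective map that equals $x_J$ on each cell $J$ of agent $i$, and put $\phi(t_1,\dots,t_n)=(\phi_1(t_1),\dots,\phi_n(t_n))$. For a cell $J$ of agent $i$, let $\psi_J(t)\in\Delta^n$ have $x_J(t)$ in position $i$ and $y_J(t)$ in every other position. Define
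\[
P_0:=\phi_*\nu+\frac1\eta\sum_{i=1}^n\ \sum_{J\text{ a cell of agent }i}(\psi_J)_*\big(\nu_i|_J\big).
\]
Let $P$ be the normalized average of the images of $P_0$ under the $n!$ permutations of the agents. It is piecewise linear and exchangeable, it is concentrated on $U^n$, and its marginals are atomless. Since $n\geq2$, the summands of $P_0$ live on pairwise disjoint sets.

We evaluate the integrals in \eqref{fit} for $P_0$. Let $c:\Delta^n\to\Delta$ be measurable, and write
\[
I_j(\alpha):=\int\alpha(x_j)\big(c(x)-x_j\big)\,dP_0,\qquad h_i(t_i):=\E_\nu[c\circ\phi\mid t_i].
\]
Let $J$ be a cell of agent $i$. If $\alpha$ vanishes outside $y_J(J)$, then $I_i(\alpha)=0$, and
\begin{equation}\label{Iy}
I_j(\alpha)=\frac1\eta\int_J\alpha(y_J(t))\,\big(c(\psi_J(t))-y_J(t)\big)\,d\nu_i(t)\qquad\text{for }j\neq i.
\end{equation}
If $\alpha$ vanishes outside $x_J(J)$, then $I_j(\alpha)=0$ for $j\neq i$, and
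\[
I_i(\alpha)=\int_J\alpha(x_J(t))\Big(h_i(t)-x_J(t)+\frac{c(\psi_J(t))-x_J(t)}{\eta}\Big)\,d\nu_i(t).
\]
When $c\circ\psi_J=y_J$, the definition \eqref{xy} turns the last formula into
\begin{equation}\label{Ix}
I_i(\alpha)=\int_J\alpha(x_J(t))\,\big(h_i(t)-g_J\big)\,d\nu_i(t).
\end{equation}

Suppose that the scheme is solvable. Define $c$ so that $c\circ\phi$ is a solution and $c\circ\psi_J=y_J$ for every cell $J$. Every marginal of $P_0$ lives on the union of the segments $x_J(J)$ and $y_J(J)$. So \eqref{Iy} and \eqref{Ix} show that $c$ fits $P_0$, and the normalization of $P_0$ is feasible. Permute its signals at random, independently of the state, and announce the permutation to all agents. This information structure induces $P$.

Conversely, suppose that some $c$ fits $P$. As $P$ is exchangeable, the composition of $c$ with any permutation of the agents also fits $P$. By averaging, we may assume that $c$ is symmetric. Then \eqref{fit} for $P$ and agent 1 becomes
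\[
\sum_{j=1}^n I_j(\alpha)=0\qquad\text{for all bounded measurable }\alpha.
\]
For $\alpha$ vanishing outside $y_J(J)$, this sum is $n-1$ times the right side of \eqref{Iy}. Since $y_J$ is injective, we obtain $c\circ\psi_J=y_J$ almost everywhere with respect to $\nu_i|_J$. For $\alpha$ vanishing outside $x_J(J)$, the sum now equals the right side of \eqref{Ix}. Since $x_J$ is injective, we obtain $h_i=g_J$ on $J$. This holds for every cell, so $c\circ\phi$ solves the scheme.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $Q\in\Z[z_1,\dots,z_s]$, let $p=2Q^2-1$. This polynomial is nonzero, and it is nonnegative on $\N^s$ exactly when $Q$ has no zero there. Apply Lemmas~\ref{mainlem}, \ref{lem:scheme} and~\ref{lem:cal} in turn. They produce a distribution $P$ with all the properties listed in the theorem, which is feasible if and only if $Q$ has no zero in $\N^s$. By Theorem~\ref{H10}, feasibility is $\Pi^0_1$-hard, and hence undecidable. Membership in $\Pi^0_1$ is proved in Appendix~\ref{app}.
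\end{proof}

\section{Proof of Main Lemma~\ref{mainlem}}\label{sec:4}

Fix a nonzero polynomial $p\in\Z[z_1,\dots,z_s]$ with $s\geq1$.

\subsection{A system of functional equations}\label{sub:system}

Let $\mathcal M$ be the set of monomials in $z_1,\dots,z_s$ of degree at most $\deg p$. Write $p=\sum_{\mu\in\mathcal M}p_\mu\,\mu$ and $v(z)=(\mu(z))_{\mu\in\mathcal M}$. By the binomial theorem, for each $d\in[s]$ there is a matrix $A_d$ with nonnegative integer entries such that
\begin{equation}\label{shift}
v(z+e_d)=A_d\,v(z).
\end{equation}
Put $B=s+1$ and $L=\sum_\mu|p_\mu|$. Let $K$ be $B$ times the largest row sum of the matrices $A_1,\dots,A_s$.

For $d\in\{0,\dots,s\}$, let $\sigma_d(u)=(u+d)/B$ and $I_d=\sigma_d([0,1))$. For a function $f$ on $[0,1)$, define $T_df$ to be $f(Bt-d)$ at $t\in I_d$ and zero elsewhere. Then
\begin{equation}\label{push}
(\sigma_d)_*(f\,du)=B\,(T_df)\,dt.
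\end{equation}
Consider the following system in measurable unknowns $f_\mu:[0,1)\to[0,1]$, for $\mu\in\mathcal M$, and $f_\star:[0,1)\to[0,1]$:
\begin{align}
Kf_\mu-B\sum_{d=1}^s\sum_{\mu'\in\mathcal M}A_d(\mu,\mu')\,T_df_{\mu'}&=K\mu(0)\,\mathbf 1_{I_0}\qquad(\mu\in\mathcal M),\label{rec}\\
Lf_\star-\sum_{\mu\in\mathcal M}p_\mu f_\mu&=0.\label{test}
\end{align}

\begin{lem}\label{lem:system}
The system \eqref{rec}--\eqref{test} has a solution with values in $[0,1]$ if and only if $p(z)\geq0$ for all $z\in\N^s$.
\end{lem}

\begin{proof}
For a word $w=d_1\dots d_r$ over $[s]$, possibly empty, let
\[
I(w):=\sigma_{d_1}\circ\dots\circ\sigma_{d_r}(I_0),\qquad z(w):=e_{d_1}+\dots+e_{d_r}\in\N^s.
\]
The interval $I(w)$ consists of the numbers whose expansion in base $B$ begins with $d_1,\dots,d_r,0$. These intervals are disjoint and have positive length. They cover almost all of $[0,1)$, because almost every number has a digit $0$.

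Write $f=(f_\mu)_{\mu\in\mathcal M}$. The equations \eqref{rec} say that $f=v(0)$ on $I_0$, and that
\[
f(t)=\frac BK\,A_d\,f(Bt-d)\qquad\text{for }t\in I_d,\ d\in[s].
\]
The maps $\sigma_d$ preserve null sets. So induction on $r$, together with \eqref{shift}, shows that every solution of \eqref{rec} satisfies
\begin{equation}\label{sol}
f=\Big(\frac BK\Big)^{r}A_{d_1}\cdots A_{d_r}\,v(0)=\Big(\frac BK\Big)^{r}v(z(w))\qquad\text{on }I(w).
\end{equation}
Conversely, \eqref{sol} defines a solution of \eqref{rec}. Its entries lie in $[0,1]$, because those of $v(0)$ do and each matrix $(B/K)A_d$ is nonnegative with row sums at most $1$.

Equation \eqref{test} now determines the last unknown:
\[
f_\star=\frac1L\Big(\frac BK\Big)^{r}p(z(w))\qquad\text{on }I(w).
\]
The choice of $L$ gives $|f_\star|\leq1$. Every $z\in\N^s$ equals $z(w)$ for some word $w$. Therefore $f_\star\geq0$ almost everywhere if and only if $p\geq0$ on $\N^s$.
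\end{proof}

\subsection{Rewriting the system as three marginal conditions}\label{sub:three}

Write each integer coefficient in \eqref{rec} and \eqref{test} as a repetition of terms, and use \eqref{push}. Each equation $E$ becomes an identity between measures on $[0,1)$ of the form
\begin{equation}\label{normal}
\sum_{j\in E}\varepsilon_j\,(\tau_j)_*\big(f^{(j)}\,du\big)=b_E\,dt.
\end{equation}
Here $j$ runs over the {\it terms} of $E$, the function $f^{(j)}$ is one of the unknowns, $\varepsilon_j=\pm1$, and $\tau_j\in\{\mathrm{id},\sigma_1,\dots,\sigma_s\}$. Explicitly:
\begin{itemize}
\item equation \eqref{rec} has $K$ positive terms with unknown $f_\mu$ and map $\mathrm{id}$, and $A_d(\mu,\mu')$ negative terms with unknown $f_{\mu'}$ and map $\sigma_d$;
\item equation \eqref{test} has $L$ positive terms with unknown $f_\star$, and $|p_\mu|$ terms with unknown $f_\mu$ and sign opposite to that of $p_\mu$, all with map $\mathrm{id}$.
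\end{itemize}
Every unknown occurs in at least one term.

Let $\rho_E^+$ and $\rho_E^-$ be the densities of $\sum(\tau_j)_*(du)$, where the sum is over the positive and the negative terms of $E$, respectively. Put $\rho_E=\rho_E^++\rho_E^-$. These are step functions. In \eqref{rec} we have $\rho_E^+=K$ and $0\leq b_E\leq K$. In \eqref{test} we have $\rho_E^+\geq L$ and $b_E=0$. So in both cases
\begin{equation}\label{range}
\rho_E>0\qquad\text{and}\qquad 0\leq b_E\leq\rho_E^+\qquad\text{on }[0,1).
\end{equation}

For each term $j$ of each equation, take two unit intervals $V_j^+$ and $V_j^-$. Lay all of them side by side to form the interval $V$. We identify every unit interval with $[0,1)$ by translation, and write $X_j^\pm$ for the restriction of a function $X$ to $V_j^\pm$. In the following three steps, all target intervals are unit intervals, chosen pairwise disjoint.

\begin{itemize}
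\item[{\bf 1}.] {\bf Complements.} Each term $j$ has a target interval. The map $\pi_1$ sends both $V_j^+$ and $V_j^-$ onto it by translation. Put $\gamma_1=1/2$.

\item[{\bf 2}.] {\bf Copies.} For each unknown, arrange the terms containing it in a cycle, and let $j'$ denote the successor of $j$. (A cycle may have length one.) Each term $j$ has a second target interval. The map $\pi_2$ sends both $V_j^-$ and $V_{j'}^+$ onto it by translation. Put $\gamma_2=1/2$.

\item[{\bf 3}.] {\bf Equations.} Each equation $E$ has two target intervals $W_E^+$ and $W_E^-$. For a positive term $j\in E$, the map $\pi_3$ sends $V_j^\pm$ into $W_E^\pm$ by $\tau_j$. For a negative term $j\in E$, it sends $V_j^\pm$ into $W_E^\mp$ by $\tau_j$. Put
\[
\gamma_3=\frac{b_E+\rho_E^-}{\rho_E}\quad\text{on }W_E^+,\qquad
\gamma_3=\frac{\rho_E^+-b_E}{\rho_E}\quad\text{on }W_E^-,
\]
and $\gamma_3=0$ elsewhere.
\end{itemize}
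The three maps are piecewise affine and have disjoint images. By \eqref{range}, the step function $\gamma_3$ takes values in $[0,1]$.

\begin{claim}\label{c1}
A measurable $X:V\to[0,1]$ satisfies \eqref{marg} for $i=1,2$ if and only if the unknowns can be assigned measurable functions with values in $[0,1]$ so that $X_j^+=f^{(j)}$ and $X_j^-=1-f^{(j)}$ for every term $j$.
\end{claim}

\begin{proof}
The measures $(\pi_1)_*(dt)$ and $(\pi_2)_*(dt)$ have density $2$ on their target intervals. So the two conditions read
\[
X_j^++X_j^-=1\qquad\text{and}\qquad X_j^-+X_{j'}^+=1\qquad\text{for all }j.
\]
Given the first, the second is equivalent to $X_j^+=X_{j'}^+$. Going around each cycle, this means that $X_j^+$ depends only on the unknown in term $j$.
\end{proof}

\begin{claim}\label{c2}
A function $X$ of the form in Claim~\ref{c1} satisfies \eqref{marg} for $i=3$ if and only if the assigned functions satisfy \eqref{normal} for every equation $E$.
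\end{claim}

\begin{proof}
Each term of $E$ sends one of its two intervals into $W_E^+$ and the other into $W_E^-$, by the same map. Hence $(\pi_3)_*(dt)$ has density $\rho_E$ on both. Let $\theta_E$ be the density of the left side of \eqref{normal}. On $W_E^+$, the measure $(\pi_3)_*(X\,dt)$ equals
\[
\sum_{\varepsilon_j=1}(\tau_j)_*\big(f^{(j)}du\big)+\sum_{\varepsilon_j=-1}(\tau_j)_*\big((1-f^{(j)})\,du\big)=(\theta_E+\rho_E^-)\,dt.
\]
On $W_E^-$, the functions $f^{(j)}$ and $1-f^{(j)}$ are interchanged, and the measure equals $(\rho_E^+-\theta_E)\,dt$. By the definition of $\gamma_3$, the condition on each of the two intervals is $\theta_E=b_E$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{mainlem}]
All the data above are computed from $p$. By Claims~\ref{c1} and~\ref{c2}, statement II holds if and only if the system \eqref{rec}--\eqref{test} has a solution with values in $[0,1]$. By Lemma~\ref{lem:system}, this is equivalent to statement I.
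\end{proof}

\appendix
\section{Membership in $\Pi^0_1$ and proof of Corollary~\ref{cor}}\label{app}

The first lemma is the no-trade criterion of \cite{ABST,Mo}, restricted to trades of finite size. We include its proof.

\begin{lem}\label{lem:trade}
A distribution $P$ on $\Delta^n$ is infeasible if and only if some trade of finite size has positive gain.
\end{lem}

\begin{proof}
If $c$ fits $P$, then every trade $a$ satisfies
\[
\E_P\sum_i\langle a_i(x_i),x_i\rangle=\E_P\Big\langle\sum_i a_i(x_i),\,c(x)\Big\rangle\leq\E_P\max_\omega\sum_i a_i(x_i)_\omega,
\]
so its gain is at most zero.

Now let $P$ be infeasible, with marginals $P_1,\dots,P_n$, and let $H=\bigoplus_iL^2(P_i;\R^k)$. The measurable maps $c:\Delta^n\to\Delta$ form a bounded, closed and convex subset of $L^2(P;\R^k)$, which is therefore weakly compact. Its image under $c\mapsto(\E_P[c\mid x_i])_i$ is a weakly compact convex subset of $H$. By Lemma~\ref{lem:fit}, this image does not contain $(x_i)_i$. Strict separation gives $a\in H$ with
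\[
\E_P\sum_i\langle a_i(x_i),x_i\rangle>\sup_c\E_P\Big\langle\sum_ia_i(x_i),\,c(x)\Big\rangle=\E_P\max_\omega\sum_ia_i(x_i)_\omega .
\]
The functional $\Gamma_P$ is continuous on $H$. Trades of finite size are dense in $H$, because half-spaces generate the Borel sets of $\Delta$. So one of them has positive gain.
\end{proof}

\begin{lem}\label{lem:tarski}
Given a piecewise linear $P$ and $m\in\N$, one can decide whether some trade of size at most $m$ has positive gain.
\end{lem}

\begin{proof}
Such a trade is described by finitely many real parameters: the coefficients of the $m$ affine functions, and the value of each $a_i$ on each of the $3^m$ sign patterns. Parametrize a segment of $P$ affinely by $u\in[0,1]$. Evaluating the $m$ functions at the $n$ beliefs gives $mn$ affine functions of $u$. The zeros of those that do not vanish identically cut $[0,1]$ into at most $mn+1$ subintervals. On the interior of each, the integrand of $\Gamma_P$ is affine in $u$.

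Distinguish cases according to the order of these zeros, the sign patterns between them, and the state attaining each maximum. There are finitely many cases, each given by polynomial equations and inequalities in the parameters. In each case $\Gamma_P$ is an explicit rational function of the parameters. The question is therefore a sentence in the theory of real closed fields, which is decidable by Tarski's theorem~\cite{Ta}.
\end{proof}

Running the algorithm of Lemma~\ref{lem:tarski} for $m=1,2,\dots$ finds a positive gain exactly when $P$ is infeasible, by Lemma~\ref{lem:trade}. Thus feasibility belongs to $\Pi^0_1$, which completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that every infeasible piecewise linear distribution described by $\ell$ bits had a trade of size at most $F(\ell)$ with positive gain. Then Lemmas~\ref{lem:trade} and~\ref{lem:tarski}, applied with $m=F(\ell)$, would decide feasibility. This contradicts Theorem~\ref{main}.
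\end{proof}

\end{document}
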